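\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{deflem}[theorem]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\incom}{\mathrm{in}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wh}{\widehat}
\newcommand{\defend}{\null\hfill$\triangle$}

\begin{document}

\title{2-associahedra from falling points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bottman proved that the completed 2-associahedron $\wh{W_\bn}$ is an abstract polytope of dimension $|\bn|+r-3$, that $W_\bn$ surjects onto the associahedron $K_r$, and that its faces are products of fiber products of 2-associahedra.
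We give a short, self-contained proof of all three statements.
We let marked points fall along $r$ vertical lines which fuse at prescribed times.
Sorting the initial conditions by the resulting pattern of collisions gives a complete fan whose cones are indexed by $W_\bn$, and the theorem can be read off from this fan.
An appendix computes the fan of the octagon $W_{21}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bottman introduced the 2-associahedra in \cite{b}, as part of a program to make the Fukaya category functorial for Lagrangian correspondences.
The poset $W_\bn$ indexes the degenerations of a configuration of $r$ vertical lines in the plane, with $n_i$ marked points on the $i$-th line.
The main theorem of \cite{b} says that $W_\bn$ completes to an abstract polytope, maps onto $K_r$, and has faces built from smaller 2-associahedra.
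Here we prove the whole of that theorem from the definition of $W_\bn$ and textbook facts about polyhedra.

The original proof uses two models of $W_\bn$, whose equivalence is a long argument in itself.
It divides the diamond axiom into nine cases, one of which is written out, and it proves connectivity by building paths by hand.
Backman--Bottman--Poliakova \cite{bbp1} found a second route to the abstract polytope property: they realized $W_\bn$, and more generally every categorical $n$-associahedron, by a complete fan called the velocity fan.
They attach a ray to each collision, compare the resulting cones with a complex of metric bracketings while tracking how collisions shuffle the points, and prove completeness separately.
In \cite{bbp2} they announce that a modified fan is polytopal; they report a Lean formalization and defer the written proof.

We also construct a complete fan.
The simplification is that our cones are produced by a deterministic motion.
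They cover space without overlapping because every initial condition has exactly one future.

\subsection{Motivation for the proof from falling points}

Fix times $a_1,\ldots,a_{r-1}$, and let the $i$-th and $(i+1)$-st lines fuse at time $a_i$.
Meanwhile, let the marked points obey this rule:
\begin{center}
\emph{A point falls with speed equal to the number of points strictly below it on its (fused) line.}
\end{center}
Points that meet stay together, and a higher point gains on a lower one, so in the end all the points merge.
The record of the collisions is an element of $W_\bn$, together with a time for each collision.
Conversely, this record tells us the speed of every point at every moment.
Integrating backward recovers the initial heights, as linear functions of the times.
The space of initial conditions is therefore cut into polyhedral cones, one for each element of $W_\bn$.
On a facet of a cone, two successive collisions become simultaneous.
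This can happen in three ways, which are the three moves that define the order on $W_\bn$.

Several ingredients come from earlier work.
The plan of turning metric trees into a complete fan by means of velocities is that of \cite{bbp1}, and our timings play the role of their metric bracketings.
A multiplicative version of timings appears in the toric local models of Bottman--Oblomkov \cite{bo}.
A cone of timings is an order cone, and our description of its facets follows Stanley's for order polytopes \cite{s}.
Black--L\"utjeharms--Sanyal \cite{bls} used colliding particles to realize associahedra, multiplihedra and constrainahedra, and for $r=1$ our motion is essentially theirs.
Merging with rank-dependent speeds also occurs in one-dimensional convex clustering \cite{rm}.
Our contribution is the motion on fusing lines and the resulting proof.
No result of these papers, or of \cite{b}, is assumed.

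\subsection{Plan}\

\medskip
\noindent{\bf\S\ref{sec:K}:}
We recall $K_r$ and introduce timings of trees.
This takes care of the lines.

\medskip
\noindent{\bf\S\ref{sec:fan}:}
We recall $W_\bn$ (\S\ref{ss:def}), identify its moves with facets of cones (\S\ref{ss:cones}), and study the motion (\S\ref{ss:motion}).
The outcome is the following result.

\medskip
\noindent{\bf Theorem \ref{thm:fan}} (The fan of $W_\bn$){\bf.}
\emph{$W_\bn$ is isomorphic to the poset of cones, under reverse inclusion, of a complete fan in a real vector space of dimension $|\bn|+r-2$.}

\medskip
\noindent{\bf\S\ref{sec:main}:}
We deduce Thm.~\ref{thm:main}, which is \cite[Thm.~4.1]{b} with its three parts \textsc{(abstract polytope)}, \textsc{(forgetful)} and \textsc{(recursive)}.
We work throughout with the tree model $W_\bn^{\mathrm{tree}}$, in which \textsc{(recursive)} is stated, and never need the bracket model.
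We make no claim that our fan is polytopal.

\medskip
\noindent{\bf\S\ref{app}:}
We compute an example.

\subsection{Notation and conventions}

We fix $r\geq1$ and $\bn\in\bZ_{\geq0}^r\setminus\{\bzero\}$, and set
\[
M\coloneqq\{(i,j) \mid 1\leq i\leq r,\ 1\leq j\leq n_i\},
\qquad
|\bn|\coloneqq\#M.
\]
Trees are finite, rooted and planar, and are taken up to isomorphism.
A vertex $v$ has parent $v^+$ and children $\incom(v)$; it is a \emph{leaf} if it has no children, and \emph{interior} otherwise.
Every vertex counts as its own ancestor and descendant, and $u\vee v$ is the nearest common ancestor of $u$ and $v$.
Given poset maps $g_i\colon P_i\to K$, the fiber product $\prod_i^K P_i$ is the set of tuples $(T,(x_i)_i)$ with $T\in K$ and $g_i(x_i)=T$ for all $i$, ordered componentwise.
With no factors it is $K$.

We use the basic properties of faces of polyhedral cones freely, for which see \cite{z}.

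\section{The associahedra \texorpdfstring{$K_r$}{Kr} and their timings}
\label{sec:K}

\begin{definition}
$K_r$ is the set of trees with leaves $\lambda_1,\ldots,\lambda_r$, from left to right, in which every interior vertex has at least two children.
A \emph{move} selects a vertex $\rho$ with $k$ children and $l$ consecutive ones among them, $2\leq l<k$, and makes these the children of a new child $\rho'$ of $\rho$.
We write $T'\leq T$ if some sequence of moves turns $T$ into $T'$.
\defend
\end{definition}

\noindent
The greatest element of $K_r$ is the tree with at most one interior vertex.
A vertex of $T\in K_r$ is determined by the leaves descending from it, so we regard it as an interval in $\{1,\ldots,r\}$.

\begin{definition}
A \emph{timing} of a tree is a real function $h$ on its interior vertices such that $h(v)\leq h(v^+)$ whenever $v$ is interior and not the root.
It is \emph{strict} if all these inequalities are strict.
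We set $h(v)\coloneqq-\infty$ for a leaf and $h(v^+)\coloneqq+\infty$ for the root, and call $v$ \emph{alive} at time $t\in\bR$ if $h(v)\leq t<h(v^+)$.
\defend
\end{definition}

\noindent
At time $t$ each leaf has exactly one living ancestor, and two leaves $u,v$ have the same one if and only if $t\geq h(u\vee v)$.

For a timing $h$ of $T\in K_r$, define $a(h)\in\bR^{r-1}$ by $a(h)_i\coloneqq h(\lambda_i\vee\lambda_{i+1})$.
Let $A(T)$ resp.\ $A^\circ(T)$ be the set of vectors $a(h)$ for all resp.\ all strict timings of $T$.
Both sets are nonempty.
For $a\in\bR^{r-1}$, the \emph{blocks} of $a$ at time $t$ are the intervals obtained by cutting $\{1,\ldots,r\}$ between $i$ and $i+1$ whenever $a_i>t$.

\begin{lemma}
\label{lem:K}
\begin{itemize}
\item[(a)] Every $a\in\bR^{r-1}$ equals $a(h)$ for exactly one $T\in K_r$ and one strict timing $h$ of $T$.
The vertices alive at time $t$ are then the blocks at time $t$.
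\item[(b)] If $T'\leq T$, then $A(T)\subset A(T')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $a=a(h)$, then $\lambda_i$ and $\lambda_{i+1}$ have the same living ancestor exactly when $t\geq a_i$, so the living vertices are the blocks.
If $h$ is strict, every vertex is alive at some time.
Thus $T$ must be the tree of all blocks under inclusion, and $h(B)$ must be the time at which the block $B$ appears.
Conversely, blocks only merge as $t$ grows, so for any $a$ this recipe defines a strictly timed tree in $K_r$ with $a(h)=a$.

(b) Pull a timing back along the map $T'\to T$ that contracts the added edges.
\end{proof}

\section{Construction of a complete fan from \texorpdfstring{$W_\bn$}{Wn}}
\label{sec:fan}

\subsection{Stable tree-pairs and their moves}
\label{ss:def}

The next two definitions are those of \cite[\S3.1]{b}.
The only change is notational: we replace each seam vertex by the word formed by its incoming neighbors.

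\begin{definition}
A \emph{stable tree-pair} $X=(T_b\stackrel{f}{\to}T_s)$ of type $\bn$ consists of a \emph{seam tree} $T_s\in K_r$, a \emph{bubble tree} $T_b$, and a map $f$ on vertices which sends root to root.
We say that $\alpha$ \emph{lies over} $f(\alpha)$.
The leaves of $T_b$ are called \emph{marks}; they lie over leaves, and $n_i$ of them lie over $\lambda_i$.
The interior vertices of $T_b$ are called \emph{components}.
The sequence of children of a component $\alpha$ is divided into consecutive, possibly empty, words.
We write $\alpha=[w_1|\cdots|w_k]$, and require one of the following:
\begin{itemize}
\item[] \textsc{(one seam)} $k=1$, and $w_1$ has at least two letters, all lying over $f(\alpha)$.
\item[] \textsc{(several seams)} $k=\#\incom(f(\alpha))\geq2$, and the letters of $w_i$ lie over the $i$-th child of $f(\alpha)$.
\end{itemize}
The components of these two kinds form the sets $V^1_\comp$ resp.\ $V^{\geq2}_\comp$.
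We write $W_\bn$ for the set of stable tree-pairs of type $\bn$, and define $\pi\colon W_\bn\to K_r$ by $\pi(X)\coloneqq T_s$.
The set of \emph{events} of $X$ and the \emph{dimension} of $X$ are
\[
E(X)\coloneqq V^1_\comp\sqcup V_\inte(T_s),
\qquad
d(X)\coloneqq|\bn|+r-2-\#E(X),
\]
where $V_\inte(T_s)$ is the set of interior vertices of $T_s$.
\defend
\end{definition}

\begin{definition}
For $l\geq2$, a \emph{splitting} of $w_1|\cdots|w_l$ is a word
\[
[w_1^1|\cdots|w_l^1]\ \cdots\ [w_1^m|\cdots|w_l^m]
\]
of $m\geq0$ new components, each with at least one child, such that $w_i=w_i^1\cdots w_i^m$ for all $i$.
There are three kinds of \emph{move} on a stable tree-pair.
\begin{itemize}
\item[] \emph{Type 1.}
In one word of a component $\alpha$, replace a consecutive subword $u$ of length at least 2 by a new letter $[u]$.
If $\alpha\in V^1_\comp$, then $u$ may not be the entire word.
\item[] \emph{Type 2.}
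Make a move on $T_s$, which gathers $l$ children of $\rho$ under a new vertex $\rho'$.
In every $\alpha\in V^{\geq2}_\comp$ over $\rho$, replace the corresponding $l$ words by one word, which is a splitting of them and whose letters lie over $\rho'$.
\item[] \emph{Type 3.}
In one $\alpha\in V^{\geq2}_\comp$, replace all the words by one word, which is a splitting of them with $m\geq2$.
Afterward $\alpha$ belongs to $V^1_\comp$.
\end{itemize}
We write $X'\leq X$ if some sequence of moves turns $X$ into $X'$.
\defend
\end{definition}

\noindent
Each move adds exactly one event, namely $[u]$ resp.\ $\rho'$ resp.\ $\alpha$.
Hence $\leq$ is a partial order.

We identify the $j$-th mark from the left among those over $\lambda_i$ with $(i,j)\in M$.
For distinct marks $p,q$, we write $q\prec p$ if they descend from letters of the same word of $p\vee q$, and the letter of $q$ comes first.
Descendants of a vertex $\alpha$ lie over descendants of $f(\alpha)$, so for $p\neq q$:
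\begin{equation}
\label{eq:unrelated}
\text{if neither $q\prec p$ nor $p\prec q$, then $p\vee q$ is in $V^{\geq2}_\comp$ and lies over $f(p)\vee f(q)$.}
\end{equation}
In particular, $(i,j')\prec(i,j)$ exactly when $j'<j$.
After a move, two letters of a word are still in a common word in the same order, or descend from letters that are.
So moves preserve every relation $q\prec p$, and with it the numbering of the marks.

\begin{lemma}
\label{lem:rigid}
A vertex $\alpha$ of $T_b$ is determined by $f(\alpha)$ and the set of marks descending from $\alpha$.
In particular, $W_\bn$ is finite.
\end{lemma}

\begin{proof}
If $\alpha\neq\beta$ have the same marks, then one of them, say $\alpha$, is an ancestor of the other and has only one child.
Then $\alpha\in V^{\geq2}_\comp$, so $f(\beta)$ is a proper descendant of $f(\alpha)$.
\end{proof}

\subsection{The cone of timings}
\label{ss:cones}

\begin{definition}
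A \emph{(strict) timing} of $X\in W_\bn$ is a pair of (strict) timings of $T_b$ and $T_s$, both denoted $h$, with $h(\alpha)=h(f(\alpha))$ for all $\alpha\in V^{\geq2}_\comp$.
A timing is determined by its values on events, so the timings form a polyhedral cone $C(X)\subset\bR^{E(X)}$.
\defend
\end{definition}

\begin{lemma}
\label{lem:timing}
\begin{itemize}
\item[(a)] For $h\in C(X)$ and $\alpha\in T_b$, we have $h(f(\alpha))\leq h(\alpha)\leq h(\alpha^+)\leq h(f(\alpha)^+)$.
Thus $f(\alpha)$ is alive whenever $\alpha$ is.
\item[(b)] Every (strict) timing of $T_s$ extends to a (strict) timing of $X$.
Thus $C(X)$ has dimension $\#E(X)$, and its interior is the set of strict timings.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Walk from $\alpha$ toward a mark, stopping at the first vertex outside $V^1_\comp$.
This vertex lies over $f(\alpha)$ and has time $h(f(\alpha))$, which gives the first inequality.
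The last one is trivial if $f(\alpha)$ is the root.
Otherwise, the first ancestor of $\alpha$ not over $f(\alpha)$ is in $V^{\geq2}_\comp$ and lies over $f(\alpha)^+$, so it has time $h(f(\alpha)^+)$.

(b) Let $g$ be a timing of $T_s$, and replace its value $-\infty$ on leaves by a real number smaller than all its other values.
For $\alpha\in V^1_\comp$, put $h(\alpha)\coloneqq g(f(\alpha))+\epsilon\cdot\#\{\text{descendants of }\alpha\}$.
With $\epsilon=0$ this defines a timing of $X$.
If $g$ is strict and $\epsilon>0$ is small, it defines a strict timing.
\end{proof}

Next we map all these cones to a single vector space of dimension $|\bn|+r-2$,
\[
U\coloneqq\bR^{r-1}\times\bigl(\bR^M/\bR(1,\ldots,1)\bigr).
\]
Define a linear map $L_X\colon\bR^{E(X)}\to U$ by $L_X(h)\coloneqq(a(h),b(h))$, where $a(h)$ is as in \S\ref{sec:K} and
\begin{equation}
\label{eq:b}
b(h)_p\coloneqq\sum_{q\prec p}h(p\vee q)\ -\sum_{q\prec p,\ f(q)\neq f(p)}h\bigl(f(p)\vee f(q)\bigr).
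\end{equation}
In \S\ref{ss:motion}, $b(h)$ will turn out to record the initial heights of the falling points.

\begin{lemma}[Facets are moves]
\label{lem:facets}
Let $X'$ be obtained from $X$ by one move, and let $c$ be the map from the trees of $X'$ to those of $X$ which contracts each new vertex into its parent.
Then $h\mapsto h\circ c$ identifies $C(X)$ with a facet of $C(X')$, and $L_{X'}(h\circ c)=L_X(h)$.
Conversely, for any $X'\in W_\bn$, every facet of $C(X')$ arises in this way.
\end{lemma}

\begin{proof}
\emph{Step 1: A move gives a facet.}

\smallskip\noindent
For each type of move, $c$ maps $V^{\geq2}_\comp(X')$ onto $V^{\geq2}_\comp(X)$ and commutes with $f$ on this set.
So the timings of $X$ correspond to the timings of $X'$ that are constant along the contracted edges.
These form a face of $C(X')$, which has codimension one by Lemma~\ref{lem:timing}(b).

Contracting edges respects $\vee$, and the move preserves each relation $q\prec p$.
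So the formulas for $L_{X'}(h\circ c)$ and $L_X(h)$ differ only in the terms of \eqref{eq:b} coming from pairs that are related in $X'$ and unrelated in $X$.
By \eqref{eq:unrelated}, the two terms from such a pair cancel.

\medskip\noindent
\emph{Step 2: A facet gives a move.}

\smallskip\noindent
A facet $F$ of $C(X')$ is cut out by one equation $h(v)=h(v^+)$, with $v$ an interior vertex of one of the trees.
Since $F$ has codimension one, no three distinct events have equal times throughout $F$.
There are three cases.
\begin{itemize}
\item Suppose $v\in V^1_\comp$.
Replacing the letter $v=[u]$ by the word $u$ undoes a type-1 move.

\item Suppose the equation is $h(\rho)=h(\rho^+)$ for some $\rho\in V_\inte(T_s)$.
This includes the case $v,v^+\in V^{\geq2}_\comp$.
By Lemma~\ref{lem:timing}(a), an element of $V^1_\comp$ over $\rho$ would be a third event with the same time.
So every vertex over $\rho$ is in $V^{\geq2}_\comp$.
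Any word in such vertices is a splitting, namely of the words obtained by concatenating seam by seam.
Contracting $\rho$ and all vertices over $\rho$ into their parents therefore undoes a type-2 move.

\item Suppose $v\in V^{\geq2}_\comp$ and $v^+\in V^1_\comp$.
A child $\beta\in V^1_\comp$ of $v^+$ would satisfy $h(f(v))\leq h(\beta)\leq h(v^+)$, and would again be a third event with the same time.
No child is a mark, since $f(v)$ is interior.
So the word of $v^+$ is a splitting, and contracting its letters into $v^+$ undoes a type-3 move.
\end{itemize}
In each case the facet supplied by Step 1 satisfies $h(v)=h(v^+)$, so it is $F$.
\end{proof}

\subsection{Falling points}
\label{ss:motion}

Given $a\in\bR^{r-1}$, the block of a mark $(i,j)\in M$ at time $t$ is the block containing $i$.

\begin{definition}
A \emph{motion} is a vector $a\in\bR^{r-1}$ together with continuous \emph{height} functions $y_p\colon\bR\to\bR$, $p\in M$, each with finitely many linear pieces, satisfying these properties:
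\begin{itemize}
\item[] \textsc{(start)} For $t\ll0$ and all $i$, we have $y_{i1}(t)<\cdots<y_{in_i}(t)$.
\item[] \textsc{(fall)} The right derivative of $y_p$ at $t$ is minus the number of marks $q$ which share a block with $p$ at time $t$ and have $y_q(t)<y_p(t)$.
\end{itemize}
We identify motions that differ by adding the same constant to all heights.
A \emph{cluster} at time $t$ is a maximal set of marks with the same block and the same height.
For $t\ll0$ we have
\begin{equation}
\label{eq:initial}
y_{ij}(t)=b_{ij}-(j-1)t
\end{equation}
for some constants $b_{ij}$, and we call $(a,b)\in U$ the \emph{initial condition}.
\defend
\end{definition}

\begin{lemma}
\label{lem:motion}
Every point of $U$ is the initial condition of exactly one motion.
In this motion clusters never split, two clusters in a block keep their order until they merge, and for $t\gg0$ there is only one cluster.
\end{lemma}

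\begin{proof}
Formula \eqref{eq:initial} satisfies both properties for $t\ll0$.
Keep the speeds constant until some blocks merge or two clusters in a block meet, then recompute them from \textsc{(fall)} and continue.
The marks of a cluster receive equal speeds, so they stay together.
Each interruption therefore lowers the total number of blocks and clusters, and there are finitely many interruptions.
After the last one there is a single block.
There is also a single cluster, since a higher cluster would fall strictly faster than a lower one.

Two motions with the same initial condition agree for $t\ll0$.
If they agree up to time $t$, they have the same right derivatives at $t$, so by piecewise linearity they agree slightly beyond $t$.
By continuity they agree forever.
\end{proof}

\begin{proposition}
\label{prop:bijection}
The map $(X,h)\mapsto L_X(h)$ is a bijection from the set of strictly timed elements of $W_\bn$ to $U$.
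\end{proposition}

\begin{proof}
Say that a strictly timed tree-pair $(X,h)$ \emph{matches} a motion if $a=a(h)$ and the following holds at every time: the clusters in each block $B$, from bottom to top, are the sets of marks of the living vertices over $B$, from left to right.
By Lemma~\ref{lem:motion}, it suffices to show that matching is a bijection, and that the motion matching $(X,h)$ has initial condition $L_X(h)$.

\medskip\noindent
\emph{Step 1: Every $(X,h)$ matches a motion with initial condition $L_X(h)$.}

\smallskip\noindent
Put $a\coloneqq a(h)$, and let $p_t$ be the ancestor of the mark $p$ that is alive at time $t$.
By Lemmata~\ref{lem:K}(a) and \ref{lem:timing}(a), $p_t$ lies over the block of $p$.
Let $v_p(t)$ be the number of marks $q$ in that block for which $q_t$ is strictly to the left of $p_t$.
By \eqref{eq:unrelated}, $q$ is counted exactly when
\begin{equation}
\label{eq:window}
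q\prec p
\qquad\text{and}\qquad
h\bigl(f(p)\vee f(q)\bigr)\leq t<h(p\vee q).
\end{equation}
So $v_p$ is a right-continuous step function which vanishes for $t\gg0$, and we may set
\[
y_p(t)\coloneqq\int_t^\infty v_p(s)\,ds.
\]
Suppose that $p$ and $q$ share a block at time $t$.
If $p_t=q_t$, then $v_p=v_q$ on $[t,\infty)$, so $y_p(t)=y_q(t)$.
If $q_t$ is to the left of $p_t$, then $v_q<v_p$ on the nonempty interval $[t,h(p\vee q))$ and $v_q=v_p$ afterward, so $y_q(t)<y_p(t)$.
Thus heights within a block are ordered exactly as the living vertices are.
This proves \textsc{(start)}, \textsc{(fall)} and the matching condition.
Finally, for $t\ll0$ and $p=(i,j)$, integrating \eqref{eq:window} gives $y_p(t)=b(h)_p-(j-1)t$.

\medskip\noindent
\emph{Step 2: Every motion matches some $(X,h)$.}

\smallskip\noindent
Take $T_s$ and its timing from Lemma~\ref{lem:K}(a).
Let the vertices of $T_b$ be the pairs $(B,Q)$ such that, at some time, $B$ is a block and $Q$ is a cluster in $B$.
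Blocks and clusters only merge, so such a pair is present for $t_0\leq t<t_1$, where $t_0$ and $t_1$ may be infinite.
If $t_1$ is finite, then at time $t_1$ the pair is absorbed into a larger pair, which we take as its parent.
Put $f(B,Q)\coloneqq B$ and $h(B,Q)\coloneqq t_0$.
The root is $(\{1,\ldots,r\},M)$, and the pairs with $t_0=-\infty$ are the individual marks.

If $t_0$ is finite, the children of $(B,Q)$ are the pairs $(B',Q')$ with $Q'\subset Q$ that are present just before $t_0$.
If $B$ was already a block then, there are at least two children and all lie over $B$.
We arrange them by height into one word.
Otherwise $h(B)=t_0$ and they lie over children of $B$.
We arrange them by height into one word for each child of $B$.
These are the conditions \textsc{(one seam)} and \textsc{(several seams)}, so we have a strictly timed stable tree-pair.
Its living vertices at time $t$ are the pairs present at time $t$.
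Over a given block their left-to-right order is their order by height, because clusters keep their order until they merge.

\medskip\noindent
\emph{Step 3: Matching objects determine one another.}

\smallskip\noindent
A motion matching $(X,h)$ has prescribed speeds at all times, and its heights agree for $t\gg0$.
It is therefore unique.
Conversely, each vertex of a strictly timed $T_b$ is alive at some time, and by Lemma~\ref{lem:rigid} it is determined by its block and its cluster.
So a matching motion determines the vertices of $T_b$ and the intervals on which they are alive, and hence also their times, parents and order.
\end{proof}

\subsection{We prove that the cones form a complete fan}

Set $\sigma_X\coloneqq L_X(C(X))\subset U$, and let $\sigma_X^\circ$ be its relative interior.

\begin{theorem}[The fan of $W_\bn$]
\label{thm:fan}
The cones $\sigma_X$, $X\in W_\bn$, form a complete fan in $U$.
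More precisely:
\begin{itemize}
\item[(a)] $\sigma_X$ has codimension $d(X)$, and $\sigma_X^\circ$ is the image of the strict timings.
\item[(b)] $U$ is the disjoint union of the sets $\sigma_X^\circ$.
\item[(c)] The faces of $\sigma_X$ are the cones $\sigma_Y$ with $X\leq Y$.
Moreover, $X\leq Y$ if and only if $\sigma_X$ meets $\sigma_Y^\circ$.
\end{itemize}
\end{theorem}

\begin{proof}
By Prop.~\ref{prop:bijection} and Lemma~\ref{lem:timing}(b), the linear map $L_X$ is injective on a nonempty open set, hence injective.
This gives (a), and then (b) restates Prop.~\ref{prop:bijection}.
Every proper face of a cone is a face of a facet, so the first claim of (c) follows from Lemma~\ref{lem:facets} by induction.
The second follows from (b), since a cone is the union of the relative interiors of its faces.

Finally, take a relative interior point of $\sigma_X\cap\sigma_{X'}$, and suppose it lies in $\sigma_Y^\circ$.
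Then $\sigma_Y$ is a face of both cones.
It contains a relative interior point of their intersection, so it equals their intersection.
\end{proof}

Let $X_\tp$ be the tree-pair in which each tree has at most one interior vertex.
Its timings are subject to no inequalities, so $0\in\sigma^\circ_{X_\tp}$.
By (c), $X_\tp$ is the greatest element of $W_\bn$.
For $\bn\neq(1)$ it has exactly one event, so $d(X_\tp)=|\bn|+r-3$.

\section{Proof of the key properties of \texorpdfstring{$W_\bn$}{Wn}}
\label{sec:main}

For a component $\alpha=[w_1|\cdots|w_k]$, let $\bn(\alpha)\in\bZ_{\geq0}^k$ be the vector of lengths of its words.
It is never $\bzero$ or $(1)$.

\begin{theorem}[{Bottman, \cite[Thm.~4.1]{b}}]
\label{thm:main}
Let $r\geq1$ and $\bn\in\bZ_{\geq0}^r\setminus\{\bzero\}$.
The poset $W_\bn$ has these properties:
\begin{itemize}
\item[] \textsc{(abstract polytope)} If $\bn\neq(1)$, then adjoining a least element $F_{-1}$ to $W_\bn$ gives an abstract polytope $\wh{W_\bn}$ of dimension $|\bn|+r-3$.
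\item[] \textsc{(forgetful)} The map $\pi\colon W_\bn\to K_r$ is order-preserving and surjective.
\item[] \textsc{(recursive)} For every $X=(T_b\stackrel{f}{\to}T_s)\in W_\bn$ there is a map
\[
\Gamma_X\colon
\prod_{\alpha\in V^1_\comp}W_{\bn(\alpha)}
\times
\prod_{\rho\in V_\inte(T_s)}\
\prod^{K_{\#\incom(\rho)}}_{\alpha\in V^{\geq2}_\comp\cap f^{-1}\{\rho\}}W_{\bn(\alpha)}
\hookrightarrow W_\bn
\]
which is a poset isomorphism onto $\cl(X)\coloneqq\{Y\in W_\bn\mid Y\leq X\}$.
The fiber products are formed using $\pi$.
\end{itemize}
\end{theorem}

\begin{proof}
These are Prop.~\ref{prop:polytope}, Lemma~\ref{lem:lift}(a) and Def.-Lem.~\ref{deflem:Gamma} below.
\end{proof}

We begin with \textsc{(forgetful)}, along with a refinement that will handle the fiber products.

\begin{lemma}
\label{lem:lift}
\begin{itemize}
\item[(a)] $\pi$ is order-preserving and surjective.
\item[(b)] If $X'\leq X$ and $\pi(X')\leq T\leq\pi(X)$, then there is $Y$ with $X'\leq Y\leq X$ and $\pi(Y)=T$.
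\end{itemize}
\end{lemma}

\begin{proof}
Let $\pr\colon U\to\bR^{r-1}$ be the projection.
If $z\in\sigma_Y^\circ$, then by Lemma~\ref{lem:K}(a), $\pi(Y)$ is the unique tree $T$ with $\pr(z)\in A^\circ(T)$.

(a) A move on $X$ either fixes $T_s$ or makes a move on it.
Surjectivity follows from that of $\pr$ and Thm.~\ref{thm:fan}(b).

(b) By Lemmata~\ref{lem:K}(b) and \ref{lem:timing}(b), we have $A^\circ(T)\subset A(\pi(X'))=\pr(\sigma_{X'})$.
Choose $z'\in\sigma_{X'}$ with $\pr(z')\in A^\circ(T)$, and choose $z\in\sigma_X^\circ\subset\sigma_{X'}$.
Define $Y$ by $z+z'\in\sigma_Y^\circ$.
Then $X'\leq Y$.
The face $\sigma_Y$ of $\sigma_{X'}$ contains $z+z'$, so it contains $z$, which gives $Y\leq X$.
Finally, $\pr(z)\in A(\pi(X))\subset A(T)$, and the sum of a timing and a strict timing is strict.
So $\pr(z+z')\in A^\circ(T)$ and $\pi(Y)=T$.
\end{proof}

An element of the domain of $\Gamma_X$ is a tuple $\xi=((T_\rho),(X_\alpha))$.
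It has a tree $T_\rho\in K_{\#\incom(\rho)}$ for each $\rho\in V_\inte(T_s)$ and a tree-pair $X_\alpha\in W_{\bn(\alpha)}$ for each component $\alpha$, with $\pi(X_\alpha)=T_{f(\alpha)}$ whenever $\alpha\in V^{\geq2}_\comp$.

\begin{deflem}
\label{deflem:Gamma}
Define $\Gamma_X(\xi)$ by substitution, as in \cite{b}.
In $T_s$, insert $T_\rho$ with its root at $\rho$ and its leaves at the children of $\rho$.
In $T_b$, insert the bubble tree of $X_\alpha$ with its root at $\alpha$ and its mark $(i,j)$ at the $j$-th letter of the $i$-th word of $\alpha$.
The inserted vertices lie over $f(\alpha)$ if $\alpha\in V^1_\comp$, and over their images in $T_{f(\alpha)}$ otherwise.
Then $\Gamma_X$ is a poset isomorphism onto $\cl(X)$.
\end{deflem}

\begin{proof}
Each component of $\Gamma_X(\xi)$ comes from exactly one $X_\alpha$, and inherits \textsc{(one seam)} or \textsc{(several seams)} from it.
So $\Gamma_X(\xi)\in W_\bn$.

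\medskip\noindent
\emph{Step 1: $\Gamma_X$ is injective.}

\smallskip\noindent
Substitution keeps the letters of each word in their left-to-right order, so it preserves the numbering of the marks.
Inside $\Gamma_X(\xi)$, each old vertex $\rho$ keeps its set of leaves, and each old vertex $\alpha$ keeps its set of marks and still lies over $f(\alpha)$.
By Lemma~\ref{lem:rigid}, the old vertices can thus be located in $\Gamma_X(\xi)$ without knowing $\xi$.
Cutting the two trees at these vertices recovers $\xi$.

\medskip\noindent
\emph{Step 2: We describe the moves on $\Gamma_X(\xi)$.}

\smallskip\noindent
Define a \emph{joint move} on $\xi$ to be either
\begin{itemize}
\item a move of type 1 or 3 on a single $X_\alpha$, or
\item a move on a single $T_\rho$, together with a type-2 move inducing it on $X_\alpha$ for each $\alpha\in V^{\geq2}_\comp\cap f^{-1}\{\rho\}$.
\end{itemize}
A move of type 1 or 3 on $\Gamma_X(\xi)$ alters one component, which comes from one $X_\alpha$.
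A move of type 2 alters an interior vertex of one $T_\rho$ and all components with several seams over that vertex.
These are the components with several seams over that vertex in the $X_\alpha$, $\alpha\in V^{\geq2}_\comp\cap f^{-1}\{\rho\}$.
So the results of moves on $\Gamma_X(\xi)$ are exactly the images of the results of joint moves on $\xi$.

\medskip\noindent
\emph{Step 3: We have $\xi'\leq\xi$ if and only if some sequence of joint moves turns $\xi$ into $\xi'$.}

\smallskip\noindent
A joint move clearly decreases $\xi$.
For the converse we treat the factors of the product one at a time, and only the fiber product indexed by a vertex $\rho$ needs an argument.
Choose a sequence of moves $T_\rho=S_0>\cdots>S_m=T'_\rho$.
For each $\alpha\in V^{\geq2}_\comp$ over $\rho$, repeated use of Lemma~\ref{lem:lift}(b) gives
\[
X_\alpha=Y_0\geq Y_1\geq\cdots\geq Y_m\geq X'_\alpha,
\qquad
\pi(Y_j)=S_j.
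\]
Refine this chain to a sequence of moves.
Exactly $m$ of them have type 2, and the $j$-th of these turns $S_{j-1}$ into $S_j$.
Now run the sequences for all $\alpha$ side by side, making the moves of types 1 and 3 one at a time, and making the $j$-th type-2 moves together with the move from $S_{j-1}$ to $S_j$.

\medskip
By Steps 2 and 3, $\Gamma_X$ maps $\{\xi'\mid\xi'\leq\xi\}$ onto $\cl(\Gamma_X(\xi))$ for every $\xi$.
By Step 1, it is therefore an isomorphism onto its image.
The tuple of greatest elements is sent to $X$, so the image is $\cl(X)$.
\end{proof}

It remains to prove \textsc{(abstract polytope)}.
The argument applies to any complete fan.

\begin{definition}
A poset is an \emph{abstract polytope of dimension $m$} if it satisfies these axioms:
\begin{itemize}
\item[] \textsc{(extremal)} It has a least and a greatest element.
\item[] \textsc{(flag-length)} All maximal chains have $m+2$ elements, which are assigned the ranks $-1,\ldots,m$.
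\item[] \textsc{(diamond)} If $F<G$ differ in rank by 2, the open interval $(F,G)$ has two elements.
\item[] \textsc{(strongly connected)} If $F<G$ differ in rank by at least 3, the Hasse diagram of $(F,G)$ is connected.\defend
\end{itemize}
\end{definition}

\noindent
We use one classical fact: if $\tau$ is a face of a polyhedral cone $\sigma$, then the faces between $\tau$ and $\sigma$, under reverse inclusion, form an abstract polytope of dimension $\dim\sigma-\dim\tau-1$.
Indeed, they form the face lattice of a convex polytope of that dimension; see \cite[Thm.~2.7]{z} and \cite[\S2A]{ms}.

\begin{proposition}
\label{prop:polytope}
For $\bn\neq(1)$, the poset $\wh{W_\bn}$ satisfies these four axioms with $m=|\bn|+r-3$.
\end{proposition}

\begin{proof}
The greatest element is $X_\tp$, and $d(X_\tp)=m$.
By Thm.~\ref{thm:fan} and the fact just quoted, each interval $[X,Y]$ in $W_\bn$ is an abstract polytope of dimension $d(Y)-d(X)-1$.
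So we need only examine the intervals $(F_{-1},Y)$.

Near a point of $\sigma_Y^\circ$, the only cones present are the $\sigma_X$ with $X\leq Y$, and each of them agrees there with $\sigma_X+\operatorname{span}\sigma_Y$.
Their images therefore form a complete fan in $U/\operatorname{span}\sigma_Y\simeq\bR^{d(Y)}$, whose nonzero cones under reverse inclusion form the poset $(F_{-1},Y)$.

If $d(Y)>0$, this fan has a nonzero cone.
So the minimal elements of $W_\bn$ have $d=0$, which gives \textsc{(flag-length)} and shows that $d$ is the rank.
If $d(Y)=1$, the fan has exactly two nonzero cones, which gives \textsc{(diamond)}.
If $d(Y)\geq2$, suppose that $(F_{-1},Y)$ splits into two nonempty parts with no order relations between them.
Cones that meet away from the origin share a nonzero face, so the two parts divide $\bR^{d(Y)}\setminus\{0\}$ into two disjoint, nonempty, relatively closed sets.
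This is impossible, which gives \textsc{(strongly connected)}.
\end{proof}

\appendix

\section{The fan of \texorpdfstring{$W_{21}$}{W21}}
\label{app}

Call the marks on the first line $p,q$, from bottom to top, and call the mark on the second line $s$.
After translating time and height we may assume $a_1=0$ and $b_p=0$, which leaves the coordinates $(u,v)\coloneqq(b_q,b_s)$.
If $u\leq0$, then $q$ lands on $p$ at time $u$, and the sign of $v$ decides the rest.
If $u>0$, the marks have heights $0,u,v$ when the lines fuse.
When these are distinct, both gaps shrink at unit speed, so the smaller gap closes first.
The outcome therefore changes along the following eight rays, listed counterclockwise down the left column and then down the right.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|}
\hline
$(u,v)$ & bubble tree & $(u,v)$ & bubble tree\\
\hline
$(-1,0)$ & $\bigl[\,[pq]\,\big|\,s\,\bigr]$ & $(2,1)$ & $\bigl[\,[p|\ ]\,[\ |s]\,[q|\ ]\,\bigr]$\\
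$(0,-1)$ & $\bigl[\,[\ |s]\,[pq|\ ]\,\bigr]$ & $(1,1)$ & $\bigl[\,[p|\ ]\,[q|s]\,\bigr]$\\
$(1,-1)$ & $\bigl[\,[\ |s]\,[p|\ ]\,[q|\ ]\,\bigr]$ & $(1,2)$ & $\bigl[\,[p|\ ]\,[q|\ ]\,[\ |s]\,\bigr]$\\
$(1,0)$ & $\bigl[\,[p|s]\,[q|\ ]\,\bigr]$ & $(0,1)$ & $\bigl[\,[pq|\ ]\,[\ |s]\,\bigr]$\\
\hline
\end{tabular}
\end{center}
\medskip

\noindent
Thus $W_{21}$ is an octagon, in agreement with the appendix of \cite{b}.

\end{document}
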